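\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\E{\mathrm E}
\newcommand\F{\mathcal F}
\newcommand\C{\mathcal C}
\newcommand\A{\mathcal A_T}
\newcommand\one{\mathbf 1}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\dom{\operatorname{dom}}
\newcommand\interior{\operatorname{int}}
\newcommand\AEl{\operatorname{AE}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Sharp Existence Conditions for Multivariate Utility Maximization\\ with Proportional Transaction Costs}
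\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an optimal investment theorem for a currency market with proportional transaction costs and a multivariate utility function which need not be smooth or strictly concave. The existence theorem of Campi and Owen assumes that the value function is asymptotically satiable. We show that the costs themselves can replace this assumption. If the value stays finite after a small reduction of the costs, and the running maximum of the exchange rates has moments of all orders, then an optimal portfolio exists for every utility function. For such rates there is therefore at most one constant cost level at which a finite value is not attained. Examples show that this level does occur, and that no finite number of moments is enough. We also identify the utility functions for which a finite value is attained in every market. They are exactly those whose asymptotic elasticity, computed as all holdings tend to infinity together, is less than one.

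\medskip
\textbf{AMS Classification (2020):} Primary -- 91G10, Secondary -- 49N15, 60G44.
\end{abstract}

\section{Introduction}

An investor trades $D\ge2$ assets during a period $[0,T]$ and pays proportional transaction costs. The costs are specified by a bid-ask process $\Pi$ in the sense of Campi and Schachermayer \cite{CS}, so they may be random and may jump. Portfolios are counted in physical units, and a strictly consistent price process is assumed to exist. The terminal portfolio is evaluated by a utility function $U$, on which we impose only the following condition.

\begin{assumption}\label{ass:U}
$U:\RR^D\to[-\infty,\infty)$ is concave, upper semi-continuous and non-decreasing in each coordinate. It is finite on $\interior(\RR^D_+)$ and equals $-\infty$ outside $\RR_+^D$.
\end{assumption}

The function $U$ may ignore some assets. We call it \emph{regular} if, on $\RR^D_+$, it is a function of the first $d\le D$ coordinates which satisfies \cite[Assumption 1.1]{CO}. This adds three requirements: strict concavity on $\interior(\RR_+^d)$, essential smoothness, and asymptotic satiability.

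Let $\A^x$ be the set of terminal values of admissible portfolios starting from $x\in\RR^D$. The problem is to attain the supremum in
\begin{equation}\label{eq:primal}
u(x):=\sup\{\E[U(X)]:X\in\A^x\}.
\end{equation}
We put $\dom(u):=\{u>-\infty\}$, and say that $u$ is \emph{finite} if $u<\infty$ everywhere. It is enough that $u<\infty$ at one point of $\interior(\dom(u))$ \cite[Proposition 3.1]{CO}.

Campi and Owen \cite[Theorem 3.12]{CO} proved that \eqref{eq:primal} has a unique solution for each $x\in\interior(\dom(u))$ if $U$ is regular and $u$ is finite and asymptotically satiable.\footnote{Results of \cite{CO} are numbered as in the arXiv version.} The last hypothesis says that $u$ grows sublinearly. It is a property of the unknown value function, so one needs to know which utility functions and which markets guarantee it, and whether it can be avoided.

Our main result, Theorem \ref{thm:main}, gives a solution for every $x\in\dom(u)$, boundary points included, and without regularity of $U$. It applies under the hypothesis of Campi and Owen on $u$, and also in each of the following situations.
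\begin{itemize}
\item The value is finite and $\AEl(U)<1$. Here the asymptotic elasticity $\AEl(U)$ is a limit as the \emph{smallest} holding tends to infinity.
\item One consistent price process stays uniformly inside the bid-ask spread and has finite generalized entropy.
\item The value is finite for slightly smaller costs, and the exchange rates satisfy a tail condition. The tail condition holds for every $U$ if their running maximum has moments of all orders.
\end{itemize}
The last two criteria make no assumption on the elasticity of $U$. They cover even a risk-neutral investor, whose value function is never asymptotically satiable.

One might hope that, with positive costs, finiteness of $u$ alone is sufficient. This is false, and the criteria cannot be relaxed in the obvious ways. For constant costs and under the tail condition, Corollary \ref{cor:critical} leaves at most one exceptional cost level. Example \ref{ex:critical} has such a level, with bounded prices and a regular utility function. Theorem \ref{thm:counter} starts from any $U$ with $\AEl(U)=1$ and any cost level, and produces a market with finite value in which \emph{no} interior initial portfolio has an optimizer. Hence $\AEl(U)<1$ is necessary and sufficient for existence in all markets (Corollary \ref{cor:AE}). The same construction shows that finitely many moments cannot replace the tail condition. We do not claim that any of the criteria is necessary for an individual pair $(U,\Pi)$.

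\bigskip

Without frictions, and for one consumption good, these questions were answered by Kramkov and Schachermayer. In \cite{KS99} they showed that asymptotic elasticity below one is the weakest condition on $U$ which works in all markets. In \cite{KS03} they showed that, in a given market, it suffices that the dual value function is finite everywhere. Finiteness at a single point is not sufficient, even in a complete market \cite[Section 5]{KS99}. Our second criterion shows that a uniform spread changes this.

Duality under transaction costs goes back to Cvitani\'c and Karatzas \cite{CK}, and the currency model to Kabanov \cite{Kab}. Multivariate utility functions were treated by Deelstra, Pham and Touzi \cite{DPT}, who allow non-smoothness, and by Kamizono \cite{Kam}. Our definition of $\AEl(U)$ is of the type used in this literature, in particular in \cite{DPT}, and we claim no originality for it. These papers use elasticity, together with further hypotheses, to obtain a growth condition on the dual function. In \cite{CO} that route requires a stronger elasticity condition, a lower bound on $U$, and multivariate risk aversion. What we add is that none of these is needed, and that the remaining condition is necessary.

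Later work keeps a hypothesis of one of the two frictionless kinds. Benedetti and Campi \cite{BC} extend \cite{CO} to random endowments. For one risky asset and local price systems, Bayraktar and Yu \cite{BY} and Czichowsky and Schachermayer \cite{CzS} assume asymptotic elasticity below one. Chau and R\'asonyi \cite{CR} allow non-smooth univariate utility and model uncertainty, and assume that the dual value function is finite everywhere.

Our passage from sublinear growth to existence is the argument of \cite{KS03}, which is also used in \cite{CR}. The new ingredient is Lemma \ref{lem:tilt}. It is known that a price process inside the spread controls the volume of trade \cite{CS}; we show that it also controls the concentration of terminal wealth on small events. The proof uses sums of indicators of rapidly shrinking sets, a device familiar from the theory of BMO (see e.g.\ \cite{Var}). Our counterexamples follow \cite{KS99} in placing ever larger payoffs on ever rarer events.

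\bigskip

Section \ref{sec:prelim} fixes the model and notation. Section \ref{sec:main} proves the existence theorem. Section \ref{sec:constant} treats constant costs and contains the counterexamples. Some auxiliary proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

Vectors are ordered coordinatewise. We write $e^i$ for the basis vectors, $\one:=(1,\dots,1)$ and $|x|:=\sum_i|x^i|$. The indicator of an event $A$ is $\chi_A$, and $\E[\,\cdot\,;A]:=\E[\,\cdot\,\chi_A]$.

\subsection{The bid-ask model}

A \emph{bid-ask matrix} $(\pi^{ij})$ has positive entries with $\pi^{ii}=1$ and $\pi^{ij}\le\pi^{ik}\pi^{kj}$. One unit of asset $j$ costs $\pi^{ij}$ units of asset $i$. The solvency cone $K$ is generated by the vectors $e^i$ and $\pi^{ij}e^i-e^j$. Its polar is
\[ K^*=\{w\in\RR_+^D: w^j\le\pi^{ij}w^i\text{ for all }i,j\}. \]

The filtration satisfies the usual conditions, $\F_0$ is trivial and $\F_{T-}=\F_T$. A \emph{bid-ask process} is an adapted c\`adl\`ag process $\Pi$ of such matrices with $\Pi_{T-}=\Pi_T$. Its cones are denoted by $K_t$. A \emph{consistent price process} is a c\`adl\`ag martingale $Z$ with $Z_t\in K_t^*\setminus\{0\}$; all its coordinates are then positive. It is \emph{strictly consistent} if $Z_\tau\in\interior(K_\tau^*)$ at all stopping times and $Z_{\sigma-}\in\interior(K^*_{\sigma-})$ at all predictable times. A \emph{market} is a bid-ask process which has a strictly consistent price process.

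An \emph{admissible portfolio} is a predictable process $V$ of finite variation with two properties. First, for stopping times $\sigma\le\tau$, the vector $V_\sigma-V_\tau$ lies in the closed convex cone generated by the $K_t$ with $\sigma\le t<\tau$. Second, there is $a>0$ such that $V_T+a\one\in K_T$, and $\ip{V_\tau+a\one}{Z_\tau}\ge0$ for all stopping times $\tau$ and all strictly consistent $Z$. We write
\[ \C(x):=\{X\in\A^x:X\ge0\},\qquad \C_t:=\C(t\one). \]

\begin{theorem}[{\cite[Theorem 4.1]{CS}, as stated in \cite[Theorem 2.6]{CO}}]\label{thm:super}
In a market, an $\RR_+^D$-valued $\F_T$-measurable random variable $X$ belongs to $\C(x)$ if and only if $\E[\ip X{Z_T}]\le\ip x{Z_0}$ for every strictly consistent $Z$.
\end{theorem}

The inequality extends to every consistent $Z$: add a small multiple of a strictly consistent process and pass to the limit. The theorem shows that $\C(x)$ is convex, bounded in probability and closed under a.s.\ convergence. It also gives $\C_t=t\C_1$, $\C_s+\C_t\subseteq\C_{s+t}$, and $\C(x)\subseteq\C_t$ for large $t$.

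\begin{definition}
Let $\kappa>0$. A consistent price process $Z$ has \emph{margin} $\kappa$ if $(1+\kappa)Z_t^j\le\pi_t^{ij}Z_t^i$ for all $t$ and all $i\ne j$. A market $\Pi'$ on the same filtered space is \emph{strictly cheaper} than $\Pi$ if there is $\kappa>0$ such that $(1+\kappa)\pi_t'^{\,ij}\le\pi_t^{ij}$ for all $t$ and all $i\neq j$.
\end{definition}

In the latter case each consistent price process for $\Pi'$ has margin $\kappa$ for $\Pi$. The running maximum of the exchange rates is
\[ R_t:=\sup_{s\le t}\max_{i,j}\pi_s^{ij}\in[1,\infty),\qquad R:=R_T. \]

\subsection{Multivariate utility functions}

Assumption \ref{ass:U} is in force throughout, and we normalize $U(\one)=0$. By monotonicity and concavity there is a constant $c_U$ such that, for $x\ge0$ and $t\ge1$,
\begin{equation}\label{eq:elem}
U(x)^+\le U(x+\one)\le c_U|x|,\qquad U(tx+\one)\le tU(x+\one).
\end{equation}

Let $F$ be either $U$ or a finite value function $u$. Its superdifferential is $\partial F$, and its dual function is $F^*(y):=\sup_x\{F(x)-\ip xy\}$. By \cite[Proposition 2.15]{CO}, $F$ is \emph{asymptotically satiable} if and only if $F^*$ is finite at points arbitrarily close to $0$. The next two lemmas are proved in the appendix.

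\begin{lemma}\label{lem:sat}
$F$ is asymptotically satiable if and only if $F(t\one)/t\to0$ as $t\to\infty$.
\end{lemma}

\begin{definition}
If $U$ is bounded above we set $\AEl(U):=0$. Otherwise
\[ \AEl(U):=\lim_{r\to\infty}\ \sup\Big\{\frac{\ip xy}{U(x)}: x\ge r\one,\ y\in\partial U(x)\Big\}. \]
\end{definition}

\begin{lemma}\label{lem:AE}
Suppose that $U$ is unbounded above.
\begin{enumerate}
\item $\AEl(U)\le1$.
\item If $\AEl(U)<1$, there are $\gamma<1$ and $r\ge1$ such that $U(tx)\le t^\gamma U(x)$ for $t\ge1$ and $x\ge r\one$.
\item If $\AEl(U)=1$, then for each $\eps\in(0,1)$ there are $p\in(0,\eps]$, $\xi\in\RR_+^D$ and $y\in(0,\eps]^D$ with
\begin{equation}\label{eq:triple}
pU(\xi)=1,\qquad |\ip\xi y-1|\le\eps,\qquad pU(x)\le\eps+\ip xy\quad\text{for all }x\ge0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{example}
The elasticity condition of \cite{CO} takes the limit as $|x|\to\infty$, so it implies $\AEl(U)<1$. The function $2\sqrt{x^1}-1/x^2$ has $\AEl=1/2$. It is unbounded above and below, and its dual violates the growth condition of \cite{CO}, as is noted there. None of the tests in \cite{CO} applies to it.
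\end{example}

\subsection{The dual problem}

Let $\mathcal D$ be the cone of bounded, finitely additive, $\RR_+^D$-valued measures $m$ on $\F_T$ which vanish on null sets and satisfy $\int\ip X{\mathrm dm}\le0$ for all bounded $X\in\A^0$. Let $Y_m$ be the density of the countably additive part of $m$. The following result needs neither regularity nor satiability.

\begin{proposition}[{\cite[Lemma 3.3, Proposition 3.5 and its proof]{CO}}]\label{prop:dual}
Let $u$ be finite. Then $\E[\ip X{Y_m}]\le\ip x{m(\Omega)}$ for $m\in\mathcal D$ and $X\in\C(x)$. For $x\in\interior(\dom(u))$,
\begin{equation}\label{eq:dual}
u(x)=\min_{m\in\mathcal D}\big\{\E[U^*(Y_m)]+\ip x{m(\Omega)}\big\}.
\end{equation}
\end{proposition}

\section{Main results}\label{sec:main}

Fix a market $\Pi$. Each of our criteria will be shown to imply the property
\begin{equation}\tag{UI}
\{U(X)^+:X\in\C_t\}\text{ is uniformly integrable for every }t>0.
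\end{equation}
We first record its consequences.

\begin{proposition}\label{prop:UI}
Under \textup{(UI)}, $u$ is finite and the following hold.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:primal} has a solution for every $x\in\dom(u)$.
\item[(b)] Let $x\in\interior(\dom(u))$. Every solution $\widehat X$ and every minimizer $\widehat m$ in \eqref{eq:dual} satisfy $Y_{\widehat m}\in\partial U(\widehat X)$ a.s.\ and $\E[\ip{\widehat X}{Y_{\widehat m}}]=\ip x{\widehat m(\Omega)}$.
\item[(c)] If $U$ is asymptotically satiable, then so is $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Finiteness holds because uniformly integrable families are bounded in $L^1$.

(a) Take a maximizing sequence $(X_n)$ in $\C(x)$. Apply \cite[Lemma A1.1]{DS} to each coordinate in turn. This gives convex combinations $\widetilde X_n$ of $X_n,X_{n+1},\dots$ which converge a.s.\ in $[0,\infty]^D$. By Fatou's lemma and Theorem \ref{thm:super}, the limit $\widehat X$ is finite and lies in $\C(x)$. By concavity, $(\widetilde X_n)$ is again maximizing. Upper semi-continuity and (UI) give $\E[U(\widehat X)]\ge\limsup_n\E[U(\widetilde X_n)]=u(x)$.

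(b) Put $Y:=Y_{\widehat m}$. We have $U(\widehat X)\le U^*(Y)+\ip{\widehat X}Y$, so Proposition \ref{prop:dual} gives
\[ u(x)\le\E[U^*(Y)]+\E[\ip{\widehat X}Y]\le\E[U^*(Y)]+\ip x{\widehat m(\Omega)}=u(x). \]
Both inequalities are therefore equalities, which is the claim.

(c) For $X\in\C_1$ and $t,a\ge1$, \eqref{eq:elem} gives $U(tX)\le U(ta\one)+tU(X+\one)\chi_{\{|X|>a\}}$. By Lemma \ref{lem:sat},
\[ \limsup_{t\to\infty}\frac{u(t\one)}t\le\sup_{X\in\C_1}\E[U(X+\one);|X|>a]. \]
The right side tends to $0$ as $a\to\infty$, by (UI) and boundedness of $\C_1$ in probability.
\end{proof}

If $u$ is finite, then $\E[U(X)^+]\le u((t+1)\one)$ on $\C_t$. A failure of (UI) then means that there are $t\ge1$, $\delta>0$, $X_k\in\C_t$ and events $A_k$ with
\begin{equation}\label{eq:fail}
\PP(A_k)\to0,\qquad \E[U(X_k)^+;A_k]\ge3\delta.
\end{equation}
The following observation, taken from \cite{KS03}, says that such gains can be added up.

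\begin{lemma}\label{lem:add}
Let $X_k\ge0$, $U(X_k)^+\in L^1$, $\PP(A_k)\to0$ and $\E[U(X_k)^+;A_k]\ge2\delta$. For each $n$ there are indices $k_1<\dots<k_n$ with
\[ \E\Big[U\Big(\one+\sum_{l=1}^nX_{k_l}\chi_{A_{k_l}}\Big)\Big]\ge n\delta. \]
\end{lemma}

\begin{proof}
Choose the indices successively so that $\E[U(X_{k_l})^+;A_{k_j}]\le\delta/n$ for $l<j$. The events $B_l:=A_{k_l}\setminus\bigcup_{j>l}A_{k_j}$ are disjoint, and $\E[U(X_{k_l})^+;B_l]\ge\delta$. The integrand in the statement is non-negative, and it is at least $U(X_{k_l})^+$ on $B_l$.
\end{proof}

We now turn to the effect of the spread. For a consistent price process $Z$, let $\QQ^i\sim\PP$ be the probability measure with density $Z^i_T/Z_0^i$. The idea is to raise $Z_T$ on a small event through many nested steps. At any given time only one step is undecided, so the implied exchange rates move by a small factor only.

\begin{lemma}\label{lem:tilt}
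Let $Z$ have margin $\kappa$, and put $c_\kappa:=2+2/\kappa$. Let $0<\tau_1\le\dots\le\tau_n$ be stopping times with values in $[0,T]\cup\{\infty\}$. Suppose that, for all $i$, $k$ and $t$,
\begin{equation}\label{eq:sparse}
\sum_{k<l\le n}\QQ^i(\tau_l<\infty\mid\F_t)\le1\qquad\text{a.s.\ on }\{t<\tau_k\}.
\end{equation}
Then $\E[\ip X{Z_T};\tau_n<\infty]\le c_\kappa|Z_0|/n$ for every $X\in\C_1$.
\end{lemma}

\begin{proof}
Let $\nu:=\sum_{k=1}^n\chi_{\{\tau_k<\infty\}}$ and $\nu_t^i:=\E_{\QQ^i}[\nu\mid\F_t]$, and put $\tau_0:=0$. On $\{\tau_{k-1}\le t<\tau_k\}$, \eqref{eq:sparse} gives $k-1\le\nu^i_t\le k+1$ for every $i$. On $\{\tau_n\le t\}$, every $\nu_t^i$ equals $n$. Hence $|\nu_t^i-\nu_t^j|\le2$ and $\nu_0^i\le2$.

Define the martingale $\widetilde Z_t:=\E[(2/\kappa+\nu)Z_T\mid\F_t]$. Its coordinates are $\widetilde Z^i_t=(2/\kappa+\nu_t^i)Z_t^i$. For $i\ne j$,
\[ \widetilde Z_t^j\le(2/\kappa+\nu_t^i+2)Z_t^j\le(2/\kappa+\nu_t^i)(1+\kappa)Z_t^j\le\pi_t^{ij}\widetilde Z_t^i. \]
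So $\widetilde Z$ is consistent, and $\E[\nu\ip X{Z_T}]\le\E[\ip X{\widetilde Z_T}]\le|\widetilde Z_0|\le c_\kappa|Z_0|$. Finally, $\nu=n$ on $\{\tau_n<\infty\}$.
\end{proof}

We apply the lemma twice. The first application concerns one price process.

\begin{proposition}\label{prop:one}
If $Z$ has margin $\kappa$, then $\{\ip X{Z_T}:X\in\C_1\}$ is uniformly integrable.
\end{proposition}

\begin{proof}
The family is bounded in $L^1$. Fix $n\ge2$ and an event $A$. Put $A_{n+1}:=A$, and for $k=n,\dots,1$ define
\[ \tau_k:=\inf\{t\in[0,T]:\max_i\QQ^i(A_{k+1}\mid\F_t)>1/n\},\qquad A_k:=\{\tau_k<\infty\}, \]
using c\`adl\`ag versions. Taking $t=T$ shows that $A_{k+1}\subseteq A_k$. For $k<n$, the conditional probability of $A_{k+1}$ equals $1$ from time $\tau_{k+1}$ on, so $\tau_k\le\tau_{k+1}$. On $\{t<\tau_k\}$ each term in \eqref{eq:sparse} is at most $1/n$, so \eqref{eq:sparse} holds.

Doob's inequality gives $\QQ^i(\sup_t\QQ^i(A_{k+1}\mid\F_t)>1/n)\le n\QQ^i(A_{k+1})$. All the measures are equivalent, so $\PP(A_k)\to0$ as $\PP(A)\to0$, for each $k$. Hence there is $\delta_n>0$ such that $\PP(A)<\delta_n$ implies $\max_i\QQ^i(A_2)<1/n$, and thus $\tau_1>0$. For such $A$, Lemma \ref{lem:tilt} yields $\E[\ip X{Z_T};A]\le c_\kappa|Z_0|/n$ for all $X\in\C_1$.
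\end{proof}

The second application is uniform over all price processes with a given margin. It says that the very large values of an attainable portfolio cost almost nothing in a strictly cheaper market.

\begin{proposition}\label{prop:tail}
If $Z$ has margin $\kappa$, $X\in\C_1$ and $n\ge1$, then
\[ \E\big[\ip X{Z_T};\,|X|>(2DR)^{n+1}\big]\le\frac{c_\kappa}n|Z_0|. \]
\end{proposition}

\begin{proof}
Put $\Lambda_t:=2DR_t\ge2$. Consistency gives $|Z_t|\le\frac12\Lambda_tZ_t^i$ for every $i$. Let $W$ be the c\`adl\`ag martingale with $W_T=\ip X{Z_T}$, and define
\[ \tau_k:=\inf\{t\in[0,T]:W_t>\Lambda_t^k|Z_t|\}. \]
These times increase with $k$, and $\tau_1>0$ because $W_0\le|Z_0|$. By right-continuity, $Z^i_{\tau_l}\le\Lambda_{\tau_l}^{-l}W_{\tau_l}$ on $\{\tau_l<\infty\}$. Let $l>k$. Since $\Lambda$ is non-decreasing, optional stopping gives, on $\{t<\tau_k\}$,
\[ Z_t^i\,\QQ^i(\tau_l<\infty\mid\F_t)=\E[Z^i_{\tau_l}\chi_{\{\tau_l<\infty\}}\mid\F_t]\le\Lambda_t^{-l}W_t\le\Lambda_t^{k-l}|Z_t|\le2^{k-l}Z_t^i. \]
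Summing over $l$ proves \eqref{eq:sparse}. Moreover $W_T\ge2|X||Z_T|/\Lambda_T$, so $|X|>\Lambda_T^{n+1}$ implies $\tau_n<\infty$. Now apply Lemma \ref{lem:tilt}.
\end{proof}

We can now prove the existence theorem.

\begin{theorem}\label{thm:main}
Let $U$ satisfy Assumption \ref{ass:U} and let $\Pi$ be a market. Suppose that one of the following holds.
\begin{enumerate}
\item $u$ is finite and asymptotically satiable.
\item $u$ is finite and $\AEl(U)<1$.
\item Some consistent price process $Z$ with positive margin satisfies $\E[U^*(Z_T)^+]<\infty$.
\item Some strictly cheaper market has a finite value function, and
\begin{equation}\label{eq:tail}
\E[U(R^k\one)]<\infty\qquad\text{for every }k\ge1.
\end{equation}
\end{enumerate}
Then $u$ is finite, problem \eqref{eq:primal} has a solution for every $x\in\dom(u)$, and statements \textup{(b)} and \textup{(c)} of Proposition \ref{prop:UI} hold. If $U$ is regular and $x\in\interior(\dom(u))$, the solution is unique.
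\end{theorem}

By \eqref{eq:elem}, condition \eqref{eq:tail} holds for every $U$ when $R$ has moments of all orders.

\begin{proof}
We verify (UI) in each case. The last assertion then follows from Proposition \ref{prop:UI}(c) and \cite[Theorem 3.12]{CO}.

\emph{Case 1.} If (UI) fails, \eqref{eq:fail} and Lemma \ref{lem:add} give $u((1+nt)\one)\ge n\delta$ for all $n$. This contradicts Lemma \ref{lem:sat}.

\emph{Case 2.} If $U$ is bounded above, (UI) is trivial. Otherwise Lemma \ref{lem:AE} gives, for $t\ge1$,
\[ u(t\one)\le\sup_{X\in\C_1}\E[U(t(X+r\one))]\le t^\gamma u((1+r)\one). \]
So $u$ is asymptotically satiable, and Case 1 applies.

\emph{Case 3.} We have $U(X)^+\le U^*(Z_T)^++\ip X{Z_T}$, and Proposition \ref{prop:one} applies.

\emph{Case 4.} Let $\Pi'$ be the cheaper market, with constant $\kappa$, attainable sets $\C'_t$ and value function $u'$. Theorem \ref{thm:super} gives $u\le u'$, so $u$ is finite. Suppose that (UI) fails, and take $t,\delta,X_k,A_k$ as in \eqref{eq:fail}.

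Fix $n$ and put $\Xi:=t(2DR)^{n+1}$. For a constant $c\ge1$ we have $cR^j\le\max(c^2,R^{2j})$, so $U(\Xi\one)$ is integrable by \eqref{eq:tail}. It dominates $U(X_k)^+$ on $\{|X_k|\le\Xi\}$. Hence the events $A_k':=A_k\cap\{|X_k|>\Xi\}$ satisfy $\E[U(X_k)^+;A'_k]\ge2\delta$ for all large $k$.

Every strictly consistent price process for $\Pi'$ has margin $\kappa$ for $\Pi$. Apply Proposition \ref{prop:tail} to $X_k/t$, and then Theorem \ref{thm:super} in the market $\Pi'$. This gives
\[ X_k\chi_{A_k'}\in\C'_{c_\kappa t/n}. \]
A sum of $n$ such claims lies in $\C'_{c_\kappa t}$, so Lemma \ref{lem:add} yields $u'((1+c_\kappa t)\one)\ge n\delta$. Since $n$ is arbitrary, this contradicts the finiteness of $u'$.
\end{proof}

\begin{remark}
The existence statement extends to a bounded random endowment $\mathcal E$, as considered in \cite{BC}. Apply Theorem \ref{thm:super} to $X-\mathcal E+a\one$ with $a$ large. This shows that $\{X\ge0:X-\mathcal E\in\A^x\}$ is a convex subset of some $\C_t$ which is closed under a.s.\ convergence. The proof of Proposition \ref{prop:UI}(a) then applies whenever the value exceeds $-\infty$.
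\end{remark}

\section{The constant cost case}\label{sec:constant}

Let $S$ be an adapted c\`adl\`ag price process whose coordinates and their left limits are positive. For $\lambda>0$ define $\Pi^\lambda$ by $\pi^{ij}=(1+\lambda)S^j/S^i$ for $i\ne j$, and let $u_\lambda$ be its value function. Whether \eqref{eq:tail} holds does not depend on $\lambda$.

\begin{corollary}\label{cor:critical}
Suppose that $\Pi^\lambda$ is a market for every $\lambda>0$, and that \eqref{eq:tail} holds. Then there is $\lambda_c\in[0,\infty]$ with the following properties. For $\lambda<\lambda_c$, $u_\lambda=\infty$ on $\interior(\dom(u_\lambda))$. For $\lambda>\lambda_c$, $u_\lambda$ is finite and is attained at every point of $\dom(u_\lambda)$.
\end{corollary}

\begin{proof}
Let $\lambda_c:=\inf\{\lambda:u_\lambda\text{ is finite}\}$. If $\lambda>\lambda_c$, there is $\lambda'<\lambda$ with $u_{\lambda'}$ finite. Since $\Pi^{\lambda'}$ is strictly cheaper than $\Pi^\lambda$, Case 4 of Theorem \ref{thm:main} applies.
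\end{proof}

Existence can fail at the level $\lambda_c$, even with bounded prices.

\begin{example}\label{ex:critical}
Let $D=2$, $\lambda=1/10$ and $U(x)=\int_1^{x^1}\mathrm ds/\log(1+s)$ on $\RR^2_+$. This function is regular with $d=1$, and we treat it as a function of $x^1$. Put $\xi_j:=2^{j-\sqrt j}$ for $j\ge0$, which is a non-decreasing sequence. Let $J$ be a random integer with
\[ \QQ(J=j)=2^{-j-1},\qquad\PP(J=j)=c\,2^{-j-1}\log(1+\xi_j), \]
where $c$ is a normalizing constant. Then $U'(\xi_J)=c\,\mathrm d\QQ/\mathrm d\PP$. The number $x_0:=\E_\QQ[\xi_J]$ is finite. So is $\E[U(\xi_J)]$, because $U(x)=O(x/\log x)$ as $x\to\infty$.

Fix times $0=t_0<t_1<\dots<T$. At time $t_{j+1}$ it is revealed whether $J=j$. On $\{J\ge j\}\times[t_j,t_{j+1})$, let $\widetilde S=2$ for even $j$ and $\widetilde S=3$ for odd $j$. On $\{J=j\}\times[t_{j+1},T]$, let $\widetilde S=1$ for even $j$ and $\widetilde S=4$ for odd $j$. Then $\widetilde S$ is a $\QQ$-martingale.

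Put $S^1=1$. Put $S^2=\widetilde S/(1+\lambda)$ when $\widetilde S$ is even, and $S^2=(1+\lambda)\widetilde S$ when it is odd. Thus $\widetilde S$ is the ask price when it equals $2$ or $4$, and the bid price when it equals $1$ or $3$. The price $S^2$ moves from $20/11$ to $1.1$ or $3.3$, and from $3.3$ to $20/11$ or $40/11$. It therefore has an equivalent martingale measure, and $\Pi^{\lambda'}$ is a market for every $\lambda'>0$.

At level $\lambda$, the product of $(1,\widetilde S)$ and the density process of $\QQ$ is consistent. Hence $\E_\QQ[X^1]\le x$ for $X\in\C(xe^1)$.

Conversely, let $(f_j)$ be non-negative and non-decreasing, with $\E_\QQ[f_J]=x$. We claim that $f_Je^1\in\C(xe^1)$. Put $W_j:=\E_\QQ[f_J\mid J\ge j]$, so that $W_{j+1}\ge f_j$. On $\{J\ge j\}\times(t_j,t_{j+1}]$ hold $(-1)^j(W_{j+1}-f_j)/2$ units of asset 2, and close the position once $J$ is known. Trading at the prices $\widetilde S$, this turns $W_j$ into $W_{j+1}$ or $f_j$. All purchases occur at $2$ or $4$ and all sales at $1$ or $3$, so the strategy is self-financing at level $\lambda$. It is always solvent, because the bid exceeds $1$ when $\widetilde S=2$ and the ask is below $4$ when $\widetilde S=3$. This proves the claim.

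Let $x=x_0+\theta$ with $\theta>0$. By strict concavity, every $X\in\C(xe^1)$ satisfies
\[ \E[U(X)]\le\E[U(\xi_J)]+c\,(\E_\QQ[X^1]-x_0)\le\E[U(\xi_J)]+c\theta. \]
The first inequality is strict unless $X^1=\xi_J$, and in that case the second is strict. On the other hand, the payoff $\xi_J+\theta2^n\chi_{\{J\ge n\}}$ is attainable. Its expected utility exceeds $\E[U(\xi_J)]$ by at least
\[ \E[\theta2^nU'(\xi_J+\theta2^n);J\ge n]\ge c\theta\,\frac{\log(1+\xi_n)}{\log(1+\xi_n+\theta2^n)}\longrightarrow c\theta. \]
So $u_\lambda(xe^1)=\E[U(\xi_J)]+c\theta$ is finite and is not attained. By Corollary \ref{cor:critical}, $\lambda=\lambda_c$.
\end{example}

The general counterexample is built on a countable rooted tree. Each node $v$ carries a price vector $s_v\in(0,\infty)^D$. We require every inner node to have a \emph{frozen child}, that is, a leaf with the same price vector. The leaves form $\Omega$, each has positive probability, and we identify a node with the set of leaves below it. Given times $0=t_0<t_1<\dots<T$, the nodes of depth $n$ are revealed at time $t_n$, and $S_t$ is the price vector of the current node. We call this a \emph{tree model}.

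Let $K_v$ be the solvency cone at $v$ for a given cost level, and let $v-$ be the parent of $v$. A \emph{strategy} from $x$ is a family of vectors $H_v$ such that $H_{v-}-H_v\in K_v$ at every node, where $H_{v-}:=x$ at the root, and $H_\omega\ge0$ at every leaf. Its \emph{payoff} is $X(\omega):=H_\omega$. Write $\|H\|_s:=\sum_j|H^j|s^j$ and $\Gamma_\lambda:=(2+\lambda)/\lambda$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:tree}
In a tree model, $\Pi^\lambda$ is a market for every $\lambda>0$, and $\C(x)$ is the set of payoffs of strategies from $x$. Every strategy satisfies $H_{v-}\in K_v$, $H_v\in K_v$ and
\begin{equation}\label{eq:lever}
\|H_v\|_{s_v}\le\Gamma_\lambda\ip{H_{v-}}{s_v}.
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:counter}
Let $\AEl(U)=1$ and $\lambda>0$. There is a tree model in which $u_{\lambda'}$ is finite for every $\lambda'>0$, but $u_\lambda(x)$ is not attained for any $x\in\interior(\dom(u_\lambda))$.

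Suppose in addition that $D=2$, that $U$ depends only on $x^1$ on $\RR^2_+$, and that $U(x)\ge\sqrt{x^1}$ for large $x^1$. Then, for any given $k$, the model can be chosen with $\E[R^k]<\infty$.
\end{theorem}

\begin{proof}
The investor will be offered an infinite sequence of bets, each slightly more favourable than the one before, so that postponing is always profitable.

For $z\in(0,\infty)^D$, let $z^{[i]}$ be obtained by dividing every coordinate except the $i$-th by $1+\lambda$. A node has \emph{type} $(z,i)$ if its price vector is $z^{[i]}$, and $z$ is then its \emph{label}. A frozen child has the type of its parent. At level $\lambda$, such a node satisfies $z\in K_v^*$ and $\pi^{ij}=z^j/z^i$ for all $j$. So asset $i$ can be exchanged there for any non-negative portfolio of the same $z$-value.

We give the leaves positive masses $\mu(\omega)$ and write
\[ G(v):=\sum_{\omega\in v}\mu(\omega)U(X(\omega)). \]
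The same sum with $U^+$ is denoted by $G^+(v)$. A leaf with label $z$ is \emph{$\eps$-negligible} if $\mu(\omega)U(x)^+\le\eps\ip xz$ for all $x\ge0$. By \eqref{eq:elem}, this holds whenever its mass is small enough.

\medskip
\emph{Step 1: bets.} Let $\eps\le1/4$ and take $(p,\xi,y)$ satisfying \eqref{eq:triple}. Let $L$ be odd, and put $i_l:=1$ for odd $l$ and $i_l:=2$ for even $l$. Let $\zeta_1,\dots,\zeta_L$ be positive vectors which decrease strictly in each coordinate, with
\begin{equation}\label{eq:chain}
\zeta_L=y,\qquad\zeta_{l+1}^{i_{l+1}}\ge(1-\eps)\zeta_l^{i_{l+1}}\quad(l<L).
\end{equation}
For the first assertion of the theorem we take $L=1$. Longer chains are needed only in Step 5.

A \emph{bet} is the following finite tree. Its root $M$ has type $(z,D)$, where $z:=\zeta_1$, and has a frozen child and a child $v_1$. The node $v_l$ has type $(\zeta_l,i_l)$. For $l<L$, its children are a frozen child, the node $v_{l+1}$, and a leaf of type $(\zeta_l-\zeta_{l+1},D)$. The node $v_L$ is a leaf of mass $p$. The other $2L-1$ leaves are $\eps/(2L)$-negligible. By Lemma \ref{lem:AE}, when $L=1$, both $z$ and $\mu(M)$ can be made as small as we wish.

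Let $H$ be the position on arrival at $M$. We claim the following.
\begin{itemize}
\item[(B1)] At level $\lambda$, $G^+(M)\le\eps+(1+\eps)\ip Hz$.
\item[(B2)] At any level $\lambda'>0$, $G^+(M)\le\eps+c\ip H{z^{[D]}}$, where $c$ depends only on $\lambda,\lambda'$ and $L$.
\item[(B3)] At level $\lambda$, if $H\ge\delta\one+(\theta/z^1)e^1$ with $0<\delta\le1$ and $0\le\theta\le1/2$, then some continuation achieves $G(M)\ge\mu(M)U(\delta\one)+(1-L\eps)\theta$.
\end{itemize}

At level $\lambda$, the value of the position under the current label is non-negative and is not increased by trading. The label of an inner node equals that of its frozen child, and is also the sum of the labels of its other children. So this value does not increase along any path. At every leaf it is therefore at most $\ip Hz$, and (B1) follows from \eqref{eq:triple} and negligibility.

Labels do not increase along a path, so prices grow by a factor of at most $1+\lambda$ per step. At level $\lambda'$, we apply \eqref{eq:lever} at most $L+1$ times. This bounds the value of each payoff under its label by a constant times $\ip H{z^{[D]}}$, and (B2) follows in the same way.

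For (B3), keep $\delta\one$ throughout. Carry the amount $(\theta/z^1)e^1$ to $v_1$, and exchange it for asset $i_{l+1}$ at each $v_l$ with $l<L$. At $v_L$, exchange it for a multiple $\theta'\xi$ of $\xi$. By \eqref{eq:triple} and \eqref{eq:chain}, $(1-L\eps)\theta\le\theta'\le1$. Since $U(\delta\one)\le0$, concavity and monotonicity give $U(\delta\one+\theta'\xi)\ge U(\delta\one)+\theta'U(\xi)$. As $pU(\xi)=1$, (B3) follows.

\medskip
\emph{Step 2: the model.} For each $m\ge1$ we build a branch, and we omit $m$ from the notation. Put $\eps_n:=4^{-m-n}$ and $\eta_n:=2^{-n}$ for $n\ge0$, and let $\Gamma:=\Gamma_\lambda$. Choose successively bets $M_n$, $n\ge1$, with parameter $\eps_n$ and root labels $z_n$ satisfying
\[ z_1\le\eps_1\Gamma^{-1}\one,\qquad z_n\le\eps_n\Gamma^{-n}z_{n-1}\quad(n\ge2). \]
Multiply the masses in $M_n$ by $1-\eta_n$. Put
\[ \rho_0:=2\cdot\one,\qquad\rho_n:=e^D+\sum_{l\ge n}z_l\quad(n\ge1),\qquad z_0:=\rho_0-\rho_1. \]
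Then $z_0$ has positive coordinates, and $\rho_n=\rho_{n+1}+z_n$ for all $n\ge0$. Moreover $z_n^1/\rho_n^1\to1$, and for $n\ge1$,
\begin{equation}\label{eq:rho}
1\le\rho_n^D\le1+2\eps_n,\qquad\rho_n^j\le2\eps_n\Gamma^{-n}\rho_{n-1}^j\quad(j<D).
\end{equation}

The branch has nodes $N_n$, $n\ge0$, of type $(\rho_n,D)$, with prices $s_n:=\rho_n^{[D]}$. The children of $N_n$ are an $\eps_n$-negligible frozen child, $N_{n+1}$ and $M_n$. Here $M_0$ is an $\eps_0$-negligible leaf of type $(z_0,D)$. We choose the mass of $M_n$ and of the frozen child of $N_n$ to be at most $2^{-n-2}\eps_n/(1+|U(\eps_n\one)|)$ each. Since $|U(\eps_n\one)|$ is non-decreasing in $n$, this gives
\begin{equation}\label{eq:mass}
\mu(N_n)\,(1+|U(\eps_n\one)|)\le\eps_n\qquad(n\ge0).
\end{equation}

The root of the whole tree has price $s_0$, which does not depend on $m$. Its children are the nodes $N_0$ of all the branches, and a frozen child. Let $\PP:=2^{-m}\mu$ on the $m$-th branch, and give the remaining probability to this frozen child. All children of the root have the same price as the root, so we may assume that no trade takes place there.

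\medskip
\emph{Step 3: the value is finite.} Consider any level $\lambda'>0$. The price vector of a node always lies in its polar cone, and $s_n=s_{n+1}+z_n^{[D]}$. Hence the numbers $\ip{H_{N_n-}}{s_n}$ are non-negative and non-increasing, and
\[ \sum_{n\ge0}\ip{H_{N_n}}{z_n^{[D]}}\le\ip x{s_0}. \]
By (B2) and negligibility, $G^+(N_0)\le c(1+|x|)$ with $c$ independent of $m$. The payoff at the frozen child of the root is bounded in terms of $x$. So $u_{\lambda'}$ is finite.

\medskip
\emph{Step 4: the value is not attained.} We work at level $\lambda$. Let $x\in\interior(\dom(u_\lambda))$, and suppose that $(H_v)$ is an optimal strategy. Below, $c$ denotes constants which do not depend on $m$ or $n$.

On the $m$-th branch put $w_n:=\ip{H_{N_n-}}{\rho_n}\ge0$ and $\sigma_n:=w_n-w_{n+1}$. Then $\sigma_n\ge\ip{H_{N_n}}{z_n}\ge0$, so $w_n$ decreases from $w_0\le2|x|$ to a limit $w_\infty\ge0$. By (B1) and negligibility, and since $\eta_0=1$, we have for all $n\ge0$
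\begin{equation}\label{eq:upper}
G(N_n)\le c\eps_n+\sum_{l\ge n}(1-\eta_l)\sigma_l\le c\eps_n+w_n-w_\infty-\eta_n\sigma_n.
\end{equation}

Next we show that if the position $\eps_n\one+he^D$, with $h>0$, can be reached by trading at $N_n$, then
\begin{equation}\label{eq:lower}
G(N_n)\ge h-\eps_n.
\end{equation}
Indeed, fix an integer $q\ge4h$, and keep $\eps_n\one$ throughout. At each of $q$ consecutive nodes $N_l$, exchange $h/q$ units of asset $D$ for asset 1. This buys $\theta_l/z_l^1$ units, where $\theta_l:=(h/q)\rho_l^Dz_l^1/\rho_l^1\le1/2$. If $M_l$ occurs, continue as in (B3). This continuation achieves at least
\[ \mu(N_n)U(\eps_n\one)+\sum_l(1-\eta_l)(1-L\eps_l)\theta_l. \]
The sum tends to $h$ as the $q$ nodes move to infinity. The continuation changes no payoff outside $N_n$, so optimality and \eqref{eq:mass} give \eqref{eq:lower}.

Now let $n\ge1$ and $H:=H_{N_n-}$. The prices $s_l$ decrease, so \eqref{eq:lever} gives $\|H\|_{s_{n-1}}\le\Gamma^n\|x\|_{s_0}$. By \eqref{eq:rho}, $\sum_{j<D}|H^j|\rho_n^j\le c\eps_n$. At $N_n$, discard the long positions in the assets $j<D$, and use asset $D$ to bring each of these holdings to $\eps_n$. The result is $\eps_n\one+h_ne^D$, where
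\[ h_n\rho_n^D=w_n-\sum_{j<D}(H^j)^+\rho_n^j-\eps_n|\rho_n|. \]
Hence $h_n\ge w_n-c\eps_n$. If $h_n>0$, then \eqref{eq:upper} and \eqref{eq:lower} give
\[ w_\infty+\eta_n\sigma_n\le c\eps_n. \]
If $h_n\le0$, the same bound holds because $w_\infty+\sigma_n\le w_n\le c\eps_n$. It follows that $w_\infty=0$ and
\[ w_1=\sum_{n\ge1}\sigma_n\le c\sum_{n\ge1}\eps_n/\eta_n=c\,4^{-m}. \]
Taking $n=0$ in \eqref{eq:upper}, we obtain $G(N_0)\le c\,4^{-m}$.

By Lemma \ref{lem:tree}, $\dom(u_\lambda)$ is contained in the solvency cone of the root, so $x$ is an interior point of that cone. Hence there is $h>0$, independent of $m$, such that $h\one+he^D$ can be reached at $N_0$. For large $m$, \eqref{eq:lower} then gives $G(N_0)\ge h-4^{-m}$. This is a contradiction.

\medskip
\emph{Step 5: moments.} Under the additional hypotheses, fix an odd $L>2k$. Take $(p,\xi,y)$ from Lemma \ref{lem:AE} with a very small parameter, and write $y^1=a^{-L}$. Thus $a$ is as large as we wish. Since $U$ ignores asset 2, \eqref{eq:triple} remains true if we replace $\xi^2$ by $0$ and $y^2$ by $a^{-L-1}$. Then $\xi^1\ge a^L/2$, so $p\le\sqrt2\,a^{-L/2}$. Define
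\[ \zeta_l:=\Big(1+\frac{L-l}a\Big)\times\begin{cases}(a^{-l},a^{-l-1}),&l\text{ odd},\\(a^{-l-1},a^{-l}),&l\text{ even}.\end{cases} \]
For large $a$, these vectors decrease strictly and satisfy \eqref{eq:chain}, and $pa^k\le\eps$. The label $z=\zeta_1$ and the mass $p$ are as small as we wish, so Steps 1--4 apply.

Consider the leaf $v_L$ of the bet $M_n$. Within the bet, the exchange rates on the path to this leaf are at most $ca$. At the nodes $N_l$ with $l\le n$ they are also at most $ca$, because $1/a\le z_n^1\le\rho_l^1\le2$ and $1\le\rho_l^2\le2$. So this leaf contributes at most $c\,2^{-m}\eps_n$ to $\E[R^k]$, which is summable over $m$ and $n$. The masses of all other leaves in the branches can be reduced freely without changing any price. We take them so small that $\E[R^k]<\infty$.
\end{proof}

Combining the two theorems gives a multivariate form of the characterization in \cite{KS99}. It is valid at every prescribed cost level.

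\begin{corollary}\label{cor:AE}
Let $U$ satisfy Assumption \ref{ass:U} and let $\lambda>0$. The following are equivalent.
\begin{enumerate}
\item $\AEl(U)<1$.
\item In every market in which $u$ is finite, $u$ is asymptotically satiable.
\item In every market in which $u$ is finite, \eqref{eq:primal} has a solution for every $x\in\dom(u)$.
\item In every market of the form $\Pi^\lambda$ in which $u$ is finite, \eqref{eq:primal} has a solution for at least one $x\in\interior(\dom(u))$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication $1\Rightarrow2$ was shown in Case 2 of Theorem \ref{thm:main}; it is immediate when $U$ is bounded above. Case 1 gives $2\Rightarrow3$, and $3\Rightarrow4$ is trivial. Theorem \ref{thm:counter} and Lemma \ref{lem:AE} give $4\Rightarrow1$.
\end{proof}

\begin{remark}
The examples also show what cannot be weakened in Cases 3 and 4 of Theorem \ref{thm:main}, even for regular $U$.

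In Example \ref{ex:critical}, the consistent price process $Z$ with $Z_T^1=U'(\xi_J)$ has $\E[U^*(Z_T)^+]<\infty$. Adding a strictly consistent process preserves this, because $U^*$ is non-increasing. So the margin in Case 3 cannot be replaced by strict consistency.

In the same example $R$ is bounded and $u$ is finite. So the cheaper market in Case 4 cannot be replaced by $\Pi$ itself.

Finally, the utility function of that example satisfies all the hypotheses of Theorem \ref{thm:counter}. So it is not enough to require \eqref{eq:tail} for finitely many $k$.
\end{remark}

\section{Appendix}

\subsection{Tree models}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
We first construct a strictly consistent price process. Assign to the root $v$ the vector $\beta_v:=s_v$, and proceed recursively. Suppose that an inner node $v$ has been assigned a positive multiple $\beta_v$ of $s_v$; this is an interior point of $K_v^*$. Assign to its non-frozen children $v'$ positive multiples $\beta_{v'}$ of their prices, so small that
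\[ \sum_{v'}|\beta_{v'}|\le\tfrac12|\beta_v|,\qquad\beta_v-\sum_{v'}\beta_{v'}\in\interior(K_v^*). \]
Assign the latter vector to the frozen child. The sum of $|\beta_v|$ over the inner nodes of depth $n$ is $O(2^{-n})$, so $\beta_v=\sum_{\omega\in v}\beta_\omega$ for every $v$. The process which equals $\beta_v/\PP(v)$ while $v$ is the current node is therefore a martingale. It lies in the interior of the polar cone at all times, and each path has finitely many jumps. Hence it is strictly consistent.

Now let $(H_v)$ be a strategy. At a leaf, $H_v\ge0$, so $H_v\in K_v$. At an inner node with frozen child $\omega$, we have $H_v=(H_v-H_\omega)+H_\omega\in K_v$. It follows that $H_{v-}=(H_{v-}-H_v)+H_v\in K_v$.

Let $b^+$ and $b^-$ be the $s_v$-values of the long and short parts of $H_v$. The polar cone contains the vector obtained from $s_v$ by multiplying the coordinates where $H_v$ is negative by $1+\lambda$. Hence $b^+\ge(1+\lambda)b^-$, which is equivalent to $b^++b^-\le\Gamma_\lambda(b^+-b^-)$. Since $\ip{H_v}{s_v}\le\ip{H_{v-}}{s_v}$, this proves \eqref{eq:lever}.

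Given a strategy, put $V_0:=x$. For a node $v$ of depth $n$, put $V:=H_v$ on $v\times(t_n,t_{n+1}]$ if $v$ is inner, and on $v\times(t_n,T]$ if $v$ is a leaf. This process is adapted and left-continuous, and each path has finitely many jumps. A jump at time $t$ lies in $-K_t$, and $V_t\in K_t$ for all $t$. So $V$ is admissible, and $V_T$ is the payoff of the strategy.

Conversely, let $V$ be admissible with $V_0=x$ and $V_T\ge0$. For an inner node $v$ of depth $n$, predictability shows that $V_{t_{n+1}}$ is constant on $v$; call this constant $H_v$. At a leaf put $H_\omega:=V_T(\omega)$. The solvency cone equals $K_v$ while $v$ is the current node, so the self-financing condition gives $H_{v-}-H_v\in K_v$.
\end{proof}

\subsection{Proofs of auxiliary results from Section \ref{sec:prelim}}

\begin{proof}[Proof of Lemma \ref{lem:sat}]
If $F^*(y)<\infty$, then $0\le F(t\one)\le F^*(y)+t|y|$ for $t\ge1$. So satiability implies $F(t\one)/t\to0$. Conversely, let $t>1$ and $y\in\partial F(t\one)$. Then $y\ge0$, $F^*(y)<\infty$ and $(t-1)|y|\le F(t\one)-F(\one)$. So $y\to0$ if $F(t\one)/t\to0$.
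\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:AE}]
Since $U$ is unbounded above, $U(r\one)\to\infty$ as $r\to\infty$.

1. Let $r>1$, $x\ge r\one$ and $y\in\partial U(x)$. Then $y\ge0$, and $(1-1/r)\ip xy\le\ip{x-\one}y\le U(x)$. Let $r\to\infty$.

2. Choose $\gamma\in(\AEl(U),1)$. Choose $r$ such that $U(r\one)>0$, and $\ip xy\le\gamma U(x)$ whenever $x\ge r\one$ and $y\in\partial U(x)$. For such $x$, the function $f(t):=U(tx)$ is positive and locally Lipschitz on $[1,\infty)$. Where it is differentiable, $f'(t)=\ip xy$ for every $y\in\partial U(tx)$. So $(\log f)'(t)\le\gamma/t$ a.e., and integration gives the claim.

3. For large $r$, choose $\xi\ge r\one$ and $y_0\in\partial U(\xi)$ with $|\ip\xi{y_0}/U(\xi)-1|\le\eps/2$. Put $p:=1/U(\xi)$. Then $p\le1/U(r\one)$ and $|py_0|\le2/r$, and both bounds tend to $0$ as $r\to\infty$. For $x\ge0$,
\[ pU(x)\le1+\ip{x-\xi}{py_0}\le\eps+\ip x{py_0}. \]
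Take $y:=py_0+\theta\one$ with $\theta>0$ sufficiently small.
\end{proof}

\end{document}
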